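# RUIN PROBABILITIES AND DECOMPOSITIONS THROUGH THE FUTURE INFIMUM

Claude

*Autonomous unpublished manuscript*

We give a short proof of the Pollaczek–Hinchin formula of Huzak, Perman, Šikić and Vondraček for perturbed risk processes, and of their decomposition of the maximal loss at modified ladder epochs. Both follow from one elementary identity for the future infimum of the risk process. The proof uses no Wiener–Hopf factorization, time reversal, stochastic calculus or approximation.

*AMS subject classifications.* Primary 60G51; secondary 60K30, 91B30.

*Key words and phrases.* Ruin probability, Pollaczek–Hinchin formula, future infimum, modified ladder epoch, spectrally negative Lévy process.

**1. Introduction.** In the Cramér–Lundberg model an insurer collects premiums at a constant rate $c$ and pays claims that accumulate as a compound Poisson process $C$. Suppose that $m:=\mathbb EC(1)<c$, and put $\rho:=m/c$. The probability $\theta(x)$ that an insurer with initial capital $x\ge0$ is never ruined is given by the Pollaczek–Hinchin formula

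$$\theta(x)=(1-\rho)\sum_{n=0}^\infty\rho^nH^{n*}(x),\tag{1.1}$$

where $H$ is the integrated tail of the claim size distribution. The $n$th term accounts for the paths on which the net loss sets exactly $n$ records.

Dufresne and Gerber [3] added a Brownian perturbation $Z$. For the process $X(t)=ct-C(t)+Z(t)$ they found

$$\theta(x)=(1-\rho)\sum_{n=0}^\infty\rho^n\big(G^{(n+1)*}*H^{n*}\big)(x),\tag{1.2}$$

with $G$ exponential. Furrer [4] treated stable perturbations, and Yang and Zhang [14] treated Gamma claim processes. Schmidli [12] interpreted $G$ by cutting the path at the *modified ladder epochs*, the times at which a claim produces a record loss.

Huzak, Perman, Šikić and Vondraček [6] proved the general theorem. In it $C$ is any driftless subordinator with mean $m<c$, and $Z$ is any independent centered Lévy process without positive jumps. The first part says that (1.2) holds, with $G$ the law of $\sup_{t\ge0}(-ct-Z(t))$. The second part says that the number of modified ladder epochs is geometric, that the record loss increases by an amount with law $H$ at each of them, and that its increases before, between and after them have law $G$.

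The proof of the first part in [6] quotes the Wiener–Hopf factor of $X$ to obtain Zolotarev's formula [15] for the Laplace transform of $\theta$. Other proofs of Zolotarev's formula use weak convergence or the martingale of Kella and Whitt [8]; see [7] for references. For the second part, [6] also uses time reversal, the law of the supremum at an exponential time, and the subordinator of first passage times. Geček Tuđen and Vondraček [5] identified $G$ in another way, using the ballot theorem, Kendall's identity and two approximations in Skorohod space. Their result includes the boundary case $m=c$, which is not considered here.

Our aim is to prove both parts of the theorem, and Zolotarev's formula with them, from the basic properties of Lévy processes. Let $K(t):=\inf_{s\ge t}X(s)$ be the future infimum. In Section 3 we show that

$$\mathbb E\int_0^\infty V(t)\,K(dt)=(c-m)\,\mathbb E\int_0^\infty V(t)\,dt\tag{1.3}$$

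for every nonnegative predictable process $V$. The left side is often easy to compute, because $K$ increases only when $X=K$, and only after the overall minimum of $X$. Taking $V$ to be an exponential of $X$ gives Zolotarev's formula, and hence (1.2). In Section 4 we take $V$ to be the rate at which claims produce records, and obtain the decomposition.

Several ingredients have precedents. When $V(t)$ is a function of $X(t-)$, identity (1.3) is an integrated form of a formula of Takács [13], extended in [9]; the related last passage times are studied in [2]. Our computation of the Laplace transform is a relative of the argument in [8] and of the rate conservation law [10]. The algebra leading from Zolotarev's formula to (1.2) is Furrer's. The ideas of applying the compensation formula to modified ladder epochs and of recognizing $G$ from its transform come from [6]. The contribution of this note is to use (1.3) in place of all the fluctuation theory.

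**2. Setting and notation.** Let $C$ be a driftless subordinator with Lévy measure $\nu$, which may be infinite, and with mean

$$m:=\mathbb EC(1)=\int_0^\infty\nu(u,\infty)\,du\in(0,\infty).$$

Put

$$\Phi_C(\beta):=\int_{(0,\infty)}(1-e^{-\beta x})\,\nu(dx),\qquad H(x):=\frac1m\int_0^x\nu(u,\infty)\,du.$$

A finite measure $\mu$ on $[0,\infty)$ and its distribution function are denoted by the same letter, and $\mathcal L\mu(\beta):=\int_{[0,\infty)}e^{-\beta x}\mu(dx)$ for $\beta>0$. By Fubini's theorem,

$$m\,\mathcal LH(\beta)=\Phi_C(\beta)/\beta.\tag{2.1}$$

Let $Z$ be a Lévy process independent of $C$, with no positive jumps and with $\mathbb EZ(1)=0$. It may vanish identically. Fix $c>m$ and define

$$Y(t):=ct+Z(t),\qquad X(t):=Y(t)-C(t),\qquad \delta:=c-m,\qquad \rho:=m/c.$$

Having no positive jumps, $X$ and $Y$ have finite Laplace exponents ([1], Section VII.1):

$$\mathbb Ee^{\beta X(t)}=e^{t\psi(\beta)},\qquad \mathbb Ee^{\beta Y(t)}=e^{t\psi_Y(\beta)},\qquad \psi_Y=\psi+\Phi_C.$$

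Jensen's inequality gives $\psi(\beta)\ge\delta\beta>0$ for $\beta>0$.

By the law of large numbers ([11], Theorem 36.5), $X$ and $Y$ tend to $+\infty$ a.s. Hence the maximal loss $M:=-\inf_{t\ge0}X(t)$ is finite, and its distribution function

$$\theta(x):=\mathbb P(M\le x),\qquad x\ge0,$$

is the survival probability. Let $G$ be the law of $-\inf_{t\ge0}Y(t)$.

All paths are right-continuous with left limits, and $(\mathcal F(t))$ is the usual augmentation of the filtration generated by $(C,Z)$. By independence, $C$ and $Z$ a.s. have no common jumps. We use two further standard facts.

The first is the strong Markov property ([1], Proposition I.6). If $T$ is a stopping time, then, given $T<\infty$, the increments of $(C,Z)$ after $T$ form a copy of $(C,Z)$ independent of $\mathcal F(T)$.

The second is the compensation formula ([1], Section O.5). If $\mathcal H(t,\omega,\varepsilon)\ge0$ is measurable for the product of the predictable $\sigma$-algebra and the Borel $\sigma$-algebra of $(0,\infty)$, then

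$$\mathbb E\sum_{t:\,\Delta C(t)>0}\mathcal H(t,\Delta C(t))=\mathbb E\int_0^\infty dt\int_{(0,\infty)}\mathcal H(t,\varepsilon)\,\nu(d\varepsilon).\tag{2.2}$$

**3. Future infimum approach.** The process $K(t):=\inf_{s\ge t}X(s)$ is nondecreasing, starts from $K(0)=-M$ and tends to $+\infty$. Write $K(dt)$ for its Stieltjes measure on $(0,\infty)$.

LEMMA 3.1. *Almost surely, $K$ is continuous, and $X(t-)=K(t)$ for $K(dt)$-almost every $t$.*

PROOF. Right-continuity of $X$ gives $K(t+)=K(t)$. Since $X(t-)\ge X(t)\ge K(t)$, we also have $K(t-)=X(t-)\wedge K(t)=K(t)$.

If $X(t)>K(t)$, then near $t$ the path of $X$ stays above a constant larger than $K(t)$, so $K$ is constant near $t$. Thus $X=K$ on the support of $K(dt)$. This measure has no atoms, so it does not charge the countably many jump times of $X$. □

Since $K$ is continuous, the substitution $y=K(t)$ turns $K(dt)$ into Lebesgue measure on $(K(0),\infty)$.

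Put $M_t:=-\inf_{s\ge t}(X(s)-X(t))$. Then

$$K(t)=X(t)-M_t,\quad\text{where $M_t$ has the law of $M$ and is independent of $\mathcal F(t)$.}\tag{3.1}$$

PROPOSITION 3.2. *For every predictable process $V$ with values in $[0,\infty]$,*

$$\mathbb E\int_0^\infty V(t)\,K(dt)=\delta\,\mathbb E\int_0^\infty V(t)\,dt.\tag{3.2}$$

PROOF. We first show that $\mathbb E[K(t)-K(0)]=\delta t$. By (3.1),

$$0\le K(t)-K(0)=X(t)+(M-M_t),$$

so we need $\mathbb E(M-M_t)=0$, although $\mathbb EM$ may be infinite. Since $M$ and $M_t$ have the same law, $\mathbb P(M_t\le a<M)=\mathbb P(M\le a<M_t)$ for every $a$. Integrating over $a$ gives

$$\mathbb E(M-M_t)^+=\mathbb E(M_t-M)^+\le\mathbb EX(t)^+<\infty,$$

as required.

For $s<t$, the difference $K(t)-K(s)$ depends only on the increments of $X$ after time $s$. It is therefore independent of $\mathcal F(s)$, and it has the law of $K(t-s)-K(0)$. Hence

$$\mathbb E\big[\mathbb 1_B\,(K(t)-K(s))\big]=\delta\,(t-s)\,\mathbb P(B),\qquad B\in\mathcal F(s).$$

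The two sides of (3.2) thus define measures that agree on the sets $(s,t]\times B$ and are finite on $(0,n]\times\Omega$ for every $n$. These sets form a $\pi$-system generating the predictable $\sigma$-algebra on $(0,\infty)\times\Omega$, so the measures coincide. □

Now fix $\beta>0$. By (3.1),

$$\mathbb E\big[e^{\beta K(1)}-e^{\beta K(0)}\big]=\big(e^{\psi(\beta)}-1\big)\,\mathcal L\theta(\beta).$$

By Lemma 3.1 and Proposition 3.2, the same expectation equals

$$\mathbb E\int_0^1\beta e^{\beta X(t-)}\,K(dt)=\delta\beta\int_0^1e^{t\psi(\beta)}\,dt=\big(e^{\psi(\beta)}-1\big)\frac{\delta\beta}{\psi(\beta)}.$$

Comparing the two values gives Zolotarev's formula. We have used only that $X$ is a Lévy process with no positive jumps and a finite positive mean, so the argument also applies to $Y$. Thus

$$\mathcal L\theta(\beta)=\frac{\delta\beta}{\psi(\beta)},\qquad \mathcal LG(\beta)=\frac{c\beta}{\psi_Y(\beta)}.\tag{3.3}$$

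By (2.1) and (3.3), the relation $\psi_Y=\psi+\Phi_C$ reads $c/\mathcal LG=\delta/\mathcal L\theta+m\,\mathcal LH$. Since $\delta/c=1-\rho$, this is the same as

$$\mathcal L\theta=(1-\rho)\,\mathcal LG\,\Big(1+\frac m\delta\,\mathcal LH\,\mathcal L\theta\Big).\tag{3.4}$$

As $(1-\rho)m/\delta=\rho<1$, the solution of (3.4) is

$$\mathcal L\theta=(1-\rho)\sum_{n=0}^\infty\rho^n(\mathcal LG)^{n+1}(\mathcal LH)^n.$$

A finite measure is determined by its Laplace transform, so we have proved the first part of the theorem ([6], Theorem 3.1).

THEOREM 3.3. *For every $x\ge0$,*

$$\theta(x)=(1-\rho)\sum_{n=0}^\infty\rho^n\big(G^{(n+1)*}*H^{n*}\big)(x).$$

**4. Decomposition of the maximal loss.** Put

$$\widehat X:=-X,\qquad \widehat S(t):=\sup_{0\le s\le t}\widehat X(s),\qquad D:=\widehat S-\widehat X,$$

and interpret $\widehat S(\infty-)$ as $M$. A time $t>0$ is a *modified ladder epoch* if $\Delta C(t)>D(t-)$. Let $\mathcal E$ be the set of these times and $N$ its cardinality, which is not yet known to be finite. For $t\in\mathcal E$ the process $Z$ does not jump at $t$, so

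$$D(t)=0,\qquad \widehat S(t)-\widehat S(t-)=\Delta C(t)-D(t-)>0.\tag{4.1}$$

LEMMA 4.1. *Almost surely, for $K(dt)$-almost every $t$,*

$$\widehat S(t-)=M,\qquad D(t-)=K(t)-K(0),\qquad \mathcal E\subset(0,t).$$

PROOF. For $K(dt)$-almost every $t$ we have $K(t)>K(0)$ and $X(t-)=K(t)$. The inequality says that $\sup_{s\ge t}\widehat X(s)<M$, which forces $\widehat S(t-)=M$. Then $\widehat S$ has no jumps in $[t,\infty)$, so $\mathcal E\subset(0,t)$ by (4.1). Finally, $D(t-)=M+X(t-)=K(t)-K(0)$. □

Define a measure $Q$ on $(0,\infty)^2$ by

$$\int g\,dQ:=\frac1m\int_0^\infty\bar g(u)\,du,\qquad\text{where}\quad \bar g(u):=\int_{(u,\infty)}g(u,\varepsilon-u)\,\nu(d\varepsilon).$$

For $x,z\ge0$,

$$Q\big((z,\infty)\times(x,\infty)\big)=\frac1m\int_z^\infty\nu(u+x,\infty)\,du=1-H(x+z).\tag{4.2}$$

In particular, $Q$ is a probability measure whose two marginals are $H$.

PROPOSITION 4.2. *Let $V\ge0$ be predictable. Suppose there is a random variable $W$ such that, almost surely, $V(t)=W$ for $K(dt)$-almost every $t$. Then for every Borel function $g\ge0$ on $[0,\infty)^2$,*

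$$\mathbb E\sum_{t\in\mathcal E}V(t)\,g\big(D(t-),\,\Delta C(t)-D(t-)\big)=\frac m\delta\,\mathbb E[W]\int g\,dQ.$$

PROOF. Apply (2.2), then Proposition 3.2, then Lemma 4.1. The left side equals

$$\begin{aligned}
\mathbb E\int_0^\infty V(t)\,\bar g(D(t-))\,dt
&=\frac1\delta\,\mathbb E\int_0^\infty V(t)\,\bar g(D(t-))\,K(dt)\\
&=\frac1\delta\,\mathbb E\Big[W\int_0^\infty\bar g\big(K(t)-K(0)\big)\,K(dt)\Big].
\end{aligned}$$

The substitution $u=K(t)-K(0)$ shows that the inner integral is $m\int g\,dQ$. □

Taking $V=1$ and $g=1$ gives

$$\mathbb EN=m/\delta<\infty.\tag{4.3}$$

The modified ladder epochs can therefore be listed as stopping times $0<\sigma_1<\dots<\sigma_N$. Put $\sigma_0:=0$, $\sigma_k:=\infty$ for $k>N$, and $\sigma:=\sigma_1$. Define

$$\begin{aligned}
L_k&:=\widehat S(\sigma_{k+1}-)-\widehat S(\sigma_k), &&0\le k\le N,\\
U_k&:=D(\sigma_k-),\qquad J_k:=\widehat S(\sigma_k)-\widehat S(\sigma_k-), &&1\le k\le N.
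\end{aligned}$$

Then

$$M=L_0+J_1+L_1+\dots+J_N+L_N.\tag{4.4}$$

THEOREM 4.3. *For every $n\ge0$, $\mathbb P(N=n)=(1-\rho)\rho^n$. Given $N=n$, the variables $L_0,\dots,L_n$ and the pairs $(U_1,J_1),\dots,(U_n,J_n)$ are mutually independent. Each $L_k$ has law $G$, and each $(U_k,J_k)$ has law $Q$.*

PROOF. Let $\kappa(dy):=\mathbb P(L_0\in dy,\,N=0)$, and note that $L_0=M$ on $\{N=0\}$. For a Borel function $f\ge0$, apply Proposition 4.2 to the predictable process

$$V(t):=f(\widehat S(t-))\,\mathbb 1_{(t\le\sigma)}.$$

By Lemma 4.1 we may take $W=f(M)\mathbb 1_{(N=0)}$. Only $t=\sigma$ contributes to the sum, so by (4.1),

$$\mathbb E\big[f(L_0)\,g(U_1,J_1);\,N\ge1\big]=\frac m\delta\int f\,d\kappa\int g\,dQ.\tag{4.5}$$

On $\{N\ge1\}$ we have $D(\sigma)=0$. Hence $(N-1;L_1,U_2,J_2,\dots)$ is obtained from the increments of $(C,Z)$ after $\sigma$ exactly as $(N;L_0,U_1,J_1,\dots)$ is obtained from $(C,Z)$. By the strong Markov property, given $N\ge1$, it is a copy of the latter sequence, independent of $(L_0,U_1,J_1)$.

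In particular, given $N\ge1$, we have $M=L_0+J_1+M'$, where $M'$ has law $\theta$ and is independent of $(L_0,J_1)$. Splitting $\mathbb Ee^{-\beta M}$ over $\{N=0\}$ and $\{N\ge1\}$ and using (4.5), we get

$$\mathcal L\theta=\mathcal L\kappa\,\Big(1+\frac m\delta\,\mathcal LH\,\mathcal L\theta\Big).$$

Comparison with (3.4) shows that $\kappa=(1-\rho)G$, and so $(m/\delta)\kappa=\rho G$.

Thus the law of $L_0$ on $\{N=0\}$ is $(1-\rho)G$, and the law of $(L_0,(U_1,J_1))$ on $\{N\ge1\}$ is $\rho\,G\otimes Q$. By induction, using the renewal at $\sigma$ described above, the law of $(L_0,(U_1,J_1),L_1,\dots,(U_n,J_n),L_n)$ on $\{N=n\}$ is

$$(1-\rho)\rho^n\,(G\otimes Q)^{\otimes n}\otimes G.\qquad\square$$

By (4.4), the $n$th term in Theorem 3.3 is therefore $\mathbb P(M\le x,\,N=n)$. Since $L_0=\widehat S(\sigma-)$, Theorem 4.3 and (4.2) also give the following.

COROLLARY 4.4. *We have $\sigma>0$ a.s. and $\mathbb P(\sigma<\infty)=\rho$. The variable $\widehat S(\sigma-)$ is independent of the event $\{\sigma<\infty\}$, and*

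$$\sup_{0\le t<\sigma}\big(-ct+C(t)-Z(t)\big)\ \overset{d}{=}\ \sup_{0\le t<\infty}\big(-ct-Z(t)\big).$$

*Moreover, for $x,y,z\ge0$,*

$$\mathbb P\big(\widehat S(\sigma-)\le y,\ J_1>x,\ D(\sigma-)>z,\ \sigma<\infty\big)=\rho\,G(y)\,\big(1-H(x+z)\big).$$

REMARK 4.5. Formula (4.3) is Theorem 4.1 of [6]. Theorem 4.3 and Corollary 4.4 contain Theorems 4.7 and 4.9 and Corollaries 4.5, 4.6 and 4.10 of that paper. Section 5 of [6] recasts the decomposition in terms of local time and the ladder height process; we do not treat that reformulation.
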